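# The augmented phase spaces of all Noumi–Yamada systems, and the growth of their solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tahara constructed a space parametrizing the meromorphic solution germs of the Noumi–Yamada system of type $A_4^{(1)}$. We construct this space for type $A_l^{(1)}$, for every $l\ge2$ and all parameters. It is a smooth variety covered by affine spaces. It has $\binom{l+1}{d}$ strata of codimension $d$ for $0\le d\le\lfloor l/2\rfloor$, and the Bäcklund transformations act by isomorphisms. We prove that solutions never leave this space, and that for even $l$ every solution has order of growth at most $4$. The same argument proves Shimomura's conjecture on the growth order for the first Painlevé hierarchy.

## 1. Introduction

Let $l\ge2$, $N=l+1$ and $n=\lfloor l/2\rfloor$, so that $N=2n+1$ or $N=2n+2$. We write the system of type $A_l^{(1)}$ [NY] as the periodic dressing chain [VS, Ad]
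$$
(v_j+v_{j+1})'=v_{j+1}^2-v_j^2+\alpha_j,\qquad j\in\mathbb Z/N. \tag{1.1}
$$
The Noumi–Yamada variables are $f_j=v_j+v_{j+1}$; see [Tk, §2] for the equivalence. For odd $N$ this substitution is invertible and gives
$$f_j'=f_j(f_{j+1}-f_{j+2}+\dots-f_{j+2n})+\alpha_j .$$
Put $\delta=\sum\alpha_j$ and $\sigma=\sum v_j$, so that $\sigma'=\delta/2$. The usual normalization is $\delta=1$, but we allow any $\delta$. For even $N$, the locus $\sigma=0$ is the fixed singularity of the system.

Let $S=\mathbb C^N\times\mathbb C$ for odd $N$, and $S=\mathbb C^N\times\mathbb C^*$ for even $N$. Define the set
$$
\mathbb E=\{(\alpha,v):\ v\in\mathbb C((t))^N\text{ solves (1.1)},\ (\alpha,\sigma(0))\in S\}.
$$
Let $\mathbb E(\alpha)$ be its part over $\alpha$. The original phase space $U\subset\mathbb E$ consists of the solutions without a pole.

### Previous results

Okamoto [Ok] constructed the spaces of initial conditions for $l=2,3$, which are the fourth and fifth Painlevé equations. For $l=4$, Tahara [Ta] found the fifteen families of formal solutions with a pole and proved their convergence. He glued them to $U$ so that the vector field and the Bäcklund transformations extend. The case $l=5$ is studied in [Sa, Ma], and [SY] surveys holomorphy charts for higher order systems.

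For odd $N$, Veselov [Ve] showed that the residues of the $v_j$ are integers between $-n$ and $n$; see also [GGM]. Related moduli spaces of connections are studied in [BBMY, PT]. I know of no construction of the whole space $\mathbb E$ for general $l$.

Global meromorphy for dressing chains is raised as a problem in [Ve]. It is what the Lax pair and general isomonodromy theory [Mi] lead one to expect, and it is known for the first and second Painlevé hierarchies (see [DSS]). For $l=2$, solutions have order at most $4$ by Shimomura [Sh1] and Steinmetz [St]. I know of no upper bound for the order when $l\ge4$.

### Results

For $I\subset\mathbb Z/N$ with $|I|\le n$, let $(m_j^I)$ be the $N$-periodic sequence of nonnegative integers satisfying
$$
m_{j+1}=m_j+1\quad(j\in I),\qquad m_{j+1}=\max(m_j-1,0)\quad(j\notin I). \tag{1.2}
$$
It exists and is unique. Indeed, going once round the cycle gives a map $m\mapsto\max(m-(N-2|I|),b)$ with $b\ge0$, whose only fixed point is $b$.

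**Theorem A.** *Let $l\ge 2$.*

1. *Every formal solution in $\mathbb E$ converges and has at most simple poles.*
2. *$\mathbb E$ is a smooth, irreducible, separated algebraic variety with $U$ as an open subset. It is covered by finitely many Zariski open sets isomorphic over $S$ to $S\times\mathbb C^{2n}$. The system extends to a regular vector field $\xi$ on $\mathbb E$, whose local flow is translation of germs.*
3. *$\mathbb E$ is the disjoint union of locally closed strata $\mathbb E_I\cong S\times\mathbb C^{2n-|I|}$, one for each $I\subset\mathbb Z/N$ with $|I|\le n$. The stratum $\mathbb E_I$ consists of the solutions with*
$$\operatorname{Res}v_j=-m^I_j-1\quad(j\in I),\qquad \operatorname{Res}v_j=m^I_j\quad(j\notin I).$$
4. *For every $\alpha$, each element $w$ of the extended affine Weyl group induces an isomorphism $\mathbb E(\alpha)\to\mathbb E(w\alpha)$ preserving $\sigma$ and $\xi$.*

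Thus type $A_{2n}^{(1)}$ has exactly $4^n$ families. For $l=4$ we recover Tahara's $1+5+10$ families. His types $(1)$, $(13)$ and $(132)$ are $I=\{1\}$, $\{1,3\}$ and $\{1,2\}$.

Let $T(r,\cdot)$ denote the Nevanlinna characteristic.

**Theorem B.** *If $l$ is even, then $\xi$ is a complete vector field on $\mathbb E$. Every solution is meromorphic on $\mathbb C$ and satisfies*
$$T(r,v_j)=O(r^4),\qquad T(r,f_j)=O(r^4).$$
*If $l$ is odd, every integral curve of $\xi$ continues in $\mathbb E$ along every path on which $\sigma\ne0$.*

We deduce this from a more general statement. Write $\partial=d/dt$.

**Theorem C.** *Let $n\ge1$, $\delta\in\mathbb C$ and $a(\lambda)=\sum_{i=0}^{n+1}a_i\lambda^i\in\mathbb C[\lambda]$. Suppose that $L=\partial^2-u$ and $B=b\,\partial^{2n+1}+\cdots$ have holomorphic coefficients near $0$, that $b(0)\neq0$, and that*
$$[L,B]=\delta B+a(L). \tag{1.3}$$
*Then $b'=a_{n+1}/2$, and $u$ continues meromorphically along every path on which $b\ne0$.*

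*Suppose further that $a_{n+1}=0$. Give $\delta$ weight $2$ and $a_i$ weight $2n+3-2i$. If $\kappa\ge2$ and every nonzero parameter has weight at least $\kappa$, then*
$$T(r,u)=O\big(r^{2\kappa/(\kappa-1)}\big).$$

**Corollary D.** *Every solution of the member of order $2n$ of the first Painlevé hierarchy has order of growth exactly $(2n+3)/(n+1)$.*

Shimomura [Sh2] proved the lower bound in Corollary D and conjectured equality.

The new results are Theorem A in arbitrary rank, the completeness of this space, and the upper bounds on growth. For meromorphy alone I claim only a new proof, which uses no monodromy theory.

The $2\times2$ matrices below come from [VS, Ad, Tk]. Describing poles by degenerate positions of subspaces is the idea behind the Sato–Segal–Wilson Grassmannian [SW]. The rational potentials in §5 are those of Adler and Moser [AM]. Rescaling to an autonomous limit goes back to Painlevé and Boutroux.

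## 2. Chains of lattices

Put $\lambda=k^2$ and write each $R\in\mathbb C[k]$ as $R_+(\lambda)+kR_-(\lambda)$. Thus $\mathbb C[k]$ is a free $\mathbb C[\lambda]$-module with basis $1,k$.

For parameters $e_0,\dots,e_{r-1}$, let $Y_r$ be the variety of chains of subspaces
$$
\mathbb C[k]=W_0\supset W_1\supset\dots\supset W_r,\qquad \dim W_j/W_{j+1}=1,\qquad(\lambda-e_j)W_j\subset W_{j+1}.
$$
Each $W_j$ is a free $\mathbb C[\lambda]$-module of rank two, and $W_{j+1}$ is given by a line in the plane $W_j/(\lambda-e_j)W_j$. Hence $Y_r$ is a tower of $\mathbb P^1$-bundles over the parameter space. All products and isomorphisms in this section are relative to the parameters, which we suppress.

By induction, $W_j$ has a basis of monic polynomials $R,R^*$ of degrees $j-m_j$ and $j+1+m_j$, for some $m_j\ge0$. Indeed, the possibilities for the next term are
$$
\begin{aligned}
W_{j+1}&=\langle(\lambda-e_j)R,\ R^*+yR\rangle\quad(y\in\mathbb C),& m_{j+1}&=\max(m_j-1,0);\\
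W_{j+1}&=\langle R,\ (\lambda-e_j)R^*\rangle,& m_{j+1}&=m_j+1.
\end{aligned}\tag{2.1}
$$
Call the second case an *up step*. Call a step with $m_j=m_{j+1}=0$ *flat*. By (2.1), the chains with a prescribed sequence $m$ having $d$ up steps form a locally closed cell $\mathbb C^{r-d}$.

Exactly $j$ nonnegative integers are not degrees of elements of $W_j$; call them its *gaps*. The new gap of $W_{j+1}$ is $j-m_j$ in the first case of (2.1), and $j+1+m_j$ in the second.

We have $m_j=0$ exactly when $W_j$ is complementary to the polynomials of degree $<j$. This is an open condition. Put $Z_r=\{m_r=0\}\subset Y_r$. On $Z_r$, the module $W_r$ has a unique basis of the form
$$
P=k^r+p_1k^{r-1}+\dots+p_r,\qquad Q=k^{r+1}+q_1k^r+\dots+q_{r+1},\qquad q_1=p_1. \tag{2.2}
$$
Its coefficients are regular functions on $Z_r$. Put
$$M=\begin{pmatrix}P_+&P_-\\Q_+&Q_-\end{pmatrix}.$$
For example, $Z_1=\mathbb C$ with coordinate $v=p_1$, and there
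$$
M=\begin{pmatrix}v&1\\ \lambda-e_0+v^2&v\end{pmatrix}. \tag{2.3}
$$

**Lemma 2.1.**

1. *The open set $\{m_j=0\}\subset Z_r$ is isomorphic to $Z_j\times Z_{r-j}$. Under this isomorphism the sequences $m$ concatenate, the functions $p_1$ add, and the matrices $M$ multiply, with the first factor on the right.*
2. *$Z_r$ is covered by finitely many open copies of $\mathbb C^r$.*

*Proof.* (1) Let $P,Q$ be the basis (2.2) of $W_j$. The $\mathbb C[\lambda]$-linear isomorphism $\mathbb C[k]\to W_j$ given by $1\mapsto P$, $k\mapsto Q$ sends $k^i$ to $k^{i+j}+p_1k^{i+j-1}+\cdots$. Pulling back $W_j\supset\dots\supset W_r$ by this map gives all the assertions.

(2) The cases $r\le1$ are clear. For $r\ge2$, the sets $\{m_j=0\}$ with $0<j<r$ are covered by (1) and induction. A chain in none of these sets has $m_1=1$ and no flat step, so $r$ is even.

For even $r$, the $\mathbb C[\lambda]$-linear involution exchanging $1$ and $k$ preserves the polynomials of degree $<r$. It therefore preserves $Z_r$. By (2.1) it maps $\{m_1=1\}$ into $\{m_1=0\}$. So the images of the charts of $\{m_1=0\}$ cover what remains. ∎

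Now put $e_0=0$ and $e_{j+1}=e_j-\alpha_j$, so that $e_{j+N}=e_j-\delta$. Define
$$
\mathcal Z=Z_N\quad(N\text{ odd}),\qquad \mathcal Z=\{p_1\ne0,\ q_2-p_2=\delta/2\}\subset Z_N\quad(N\text{ even}).
$$
Map $\mathcal Z$ to $S$ by $(\alpha,p_1)$.

**Lemma 2.2.** *$\mathcal Z$ is smooth and irreducible. Its open subset $\{m_1=0\}$ is covered by finitely many open copies of $S\times\mathbb C^{2n}$. In this subset, the locus with a prescribed sequence $m$ having $d$ up steps is isomorphic to $S\times\mathbb C^{2n-d}$.*

*Proof.* Let $N$ be odd. Then $\mathcal Z$ is open in $Y_N$, and $\{m_1=0\}=Z_1\times Z_{2n}$. Since $p_1$ is additive, it can replace the coordinate on $Z_1$. Now use Lemma 2.1 and (2.1).

Let $N$ be even. The additive group acts on $Z_N$ by $R\mapsto R+yR_-$, and this action preserves $m$. Renormalizing the basis (2.2), one finds
$$p_1\mapsto p_1,\qquad p_2\mapsto p_2+yp_1,\qquad q_2\mapsto q_2-yp_1 .$$
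So the action identifies $\mathbb C\times\mathcal Z$ with $\{p_1\ne0\}\subset Z_N$. Hence $\mathcal Z$ is smooth and irreducible.

The number of flat steps is even. So $\{m_1=0\}\subset Z_N$ is the union of the invariant open sets
$$
O_j=\{m_1=m_j=m_{j+1}=0\}=Z_1\times Z_{j-1}\times Z_1\times Z_{N-j-1},\qquad 1\le j\le N-1.
$$
The action translates the first coordinate by $y$. Hence $\mathcal Z\cap O_j$ is isomorphic to the part of $O_j\cap\{p_1\neq0\}$ where that coordinate vanishes, by a map preserving $p_1$ and $m$. On this part, $p_1$ can replace the coordinate on the second $Z_1$. Thus
$$\mathcal Z\cap O_j\cong\mathbb C^*\times Z_{j-1}\times Z_{N-j-1},$$
and we conclude as before. ∎

## 3. Chains and Laurent solutions

Put $u_j=v_j^2-v_j'-e_j$ and $L_j=\partial^2-u_j$. Then $L_{j+N}=L_j-\delta$, and (1.1) is equivalent to
$$
L_j-e_j=(\partial-v_j)(\partial+v_j),\qquad L_{j+1}-e_j=(\partial+v_j)(\partial-v_j). \tag{3.1}
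$$
For $G_j=(\partial+v_{j-1})\cdots(\partial+v_0)$ it follows that
$$
G_jL_0=L_jG_j,\qquad [L_0,G_N]=\delta G_N. \tag{3.2}
$$

Let $F$ be $\mathbb C((t))$ or the field of meromorphic germs at $0$. For $u\in F$, define an operator on $F[k]$ by
$$\nabla R=\nabla_uR=R'+kR+uR_- .$$
It commutes with $\lambda$, and $(\nabla^2-u)1=\lambda$. The map $G\mapsto G(\nabla)1$ is an isomorphism $F[\partial]\to F[k]$ sending $\partial^i$ to $k^i+O(k^{i-2})$. It turns left ideals into $\nabla$-stable subspaces. It turns right multiplication by $L=\partial^2-u$ into multiplication by $\lambda$. We use this identification freely.

Define a function $\mathsf u$ by
$$
\mathsf u=q_2-p_2-\frac\delta2\quad(N\text{ odd}),\qquad \mathsf u=\frac{q_3-p_3}{p_1}-(q_2-p_2)\quad(N\text{ even}).
$$
Its domain is $Z_N$ for odd $N$, and $\{p_1\ne0\}\subset Z_N$ for even $N$.

Consider an $F$-point of this domain whose last term $W_N$ is $\nabla_u$-stable. Comparing leading terms gives
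$$\nabla P=Q,\qquad \nabla Q=(\lambda+\tilde u)P \tag{3.3}$$
for some $\tilde u\in F$. For odd $N$, the next coefficients give
$$p_1'=q_2-p_2-u=p_2-q_2+\tilde u .$$
For even $N$, they give
$$
p_1'=q_2-p_2=p_2-q_2+\tilde u-u,\qquad p_2'=q_3-p_3-up_1,\qquad q_2'=p_3-q_3+\tilde up_1.
$$
In both cases $\tilde u=u+2p_1'$, and
$$
\begin{aligned}
&p_1'-\delta/2=\mathsf u-u&&(N\text{ odd}),\\
&p_1'=q_2-p_2,\quad p_1''=2p_1(u-\mathsf u)&&(N\text{ even}).
\end{aligned} \tag{3.4}
$$

The $\mathbb C[\lambda]$-linear endomorphisms of $\mathbb C[k]$ act infinitesimally on chains. Let $\xi$ be the regular vector field on the domain of $\mathsf u$ whose value at $z$ is induced by
$$R\mapsto-kR-\mathsf u(z)R_- .$$
A curve $z(t)$ with constant $\alpha$ is an integral curve exactly when all its $W_j$ are $\nabla_u$-stable for $u=\mathsf u(z(t))$. By (3.4), $\xi$ is tangent to $\mathcal Z$, and $p_1'=\delta/2$ along its integral curves in $\mathcal Z$.

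**Proposition 3.1.** *There is a bijection between $\mathcal Z$ and*
$$\mathbb E^{(0)}=\{(\alpha,v)\in\mathbb E: u_0\in\mathbb C[[t]]\}.$$
*Under it $p_1=\sigma(0)$, and the flow of $\xi$ is translation of germs. All these solutions converge and have at most simple poles. The residue of $v_j$ is $-m_j-1$ if step $j$ is an up step, and $m_j$ otherwise.*

*Proof. From a point to a solution.* Take the holomorphic integral curve $z(t)$ through the point, and put $u=\mathsf u(z(t))$. Over the field $F$ of meromorphic germs, $W_j$ is a left ideal of codimension $j$ in $F[\partial]$. It is therefore generated by a monic operator $G_j$ of order $j$, and $G_{j+1}=(\partial+v_j)G_j$ for some $v_j\in F$.

Since $\lambda W_j\subset W_j$, we have $G_jL=L_jG_j$ for some operator $L_j$. Comparing leading terms shows that $L_j$ has the form $\partial^2-u_j$. The inclusion $(\lambda-e_j)W_j\subset W_{j+1}$ says that $\partial+v_j$ is a right factor of $L_j-e_j$. This gives (3.1) for $0\le j<N$.

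Finally $\sum v_j=p_1$, so $u_N=u_0+2p_1'=u_0+\delta$. Thus the chain closes up, and $v$ solves (1.1). The construction commutes with translation in $t$.

*From a solution to a point.* Take $F=\mathbb C((t))$, $u=u_0$ and $W_j=F[\partial]G_j$. By (3.1) and (3.2), this is a $\nabla_u$-stable $F$-point of $Z_N$ with $p_1=\sigma$. Since $\sigma'=\delta/2$, (3.4) shows that it lies in $\mathcal Z$ and that $u=\mathsf u$. As $Y_N$ is projective over the parameter space, it extends to a $\mathbb C[[t]]$-point of $Y_N$.

Write $G_N=\sum g_i\partial^{N-i}$ with $g_0=1$. The coefficient of $\partial^{N+1-i}$ in $[L_0,G_N]=\delta G_N$ expresses $2g_i'$ as a differential polynomial in $u_0,g_1,\dots,g_{i-1}$. By induction, all $g_i$ lie in $\mathbb C[[t]]$. The same then holds for the coefficients of $P$ and $Q=\nabla P$.

The limit $W_N(0)$ therefore contains monic polynomials of degrees $N$ and $N+1$. So the limiting chain lies in $Z_N$, and hence in $\mathcal Z$. We have obtained a formal integral curve of $\xi$ in $\mathcal Z$. It must be the Taylor series of the holomorphic integral curve with the same initial point. The two constructions are inverse to each other, and convergence follows.

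*Residues.* The quotients $\mathbb C[k]/W_j(t)$ form a holomorphic vector bundle near $t=0$, on which $\nabla$ is a nonsingular connection. So each linear form $\ell$ vanishing on $W_j(0)$ extends to a horizontal form $\ell_t$.

The function $y=\ell_t(1)$ satisfies $y^{(i)}=\ell_t(\nabla^i1)$. Hence $G_jy=0$, and the order of vanishing of $y$ is the least $i$ with $\ell(k^i)\ne0$. As $\ell\neq 0$ varies, this takes $j$ distinct values. None of them is the degree of an element of $W_j(0)$, so they are precisely the gaps.

The Wronskian $\tau_j$ of $\ker G_j$ is therefore holomorphic and vanishes to order $(\text{sum of the gaps})-\binom j2$. Since $v_0+\dots+v_{j-1}=-\tau_j'/\tau_j$, the function $v_j$ has at most a simple pole. Its residue is $j$ minus the new gap of $W_{j+1}(0)$, as claimed. ∎

In particular, $U$ is the locus $m\equiv0$ in $\mathcal Z$. It lies in $Z_1^N$, where the coordinates are the $v_j(0)$ by additivity of $p_1$. So $U$ has its usual algebraic structure and vector field, and both are invariant under rotation of the indices.

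## 4. Proof of Theorem A

**Lemma 4.1.** *For every $(\alpha,v)\in\mathbb E$, some $v_j$ has no pole.*

*Proof.* Put $\mathcal O=\mathbb C[[t]]$. Call a cyclic sequence of Laurent series a *weak chain* if
$$v_j'+v_j^2\equiv-v_{j+1}'+v_{j+1}^2\pmod{\mathcal O}\qquad\text{for all }j.$$
Summing over $j$ gives $\sum v_j\in\mathcal O$.

Suppose that the largest pole order in a weak chain is $\nu\ge1$. Let $c_j$ be the coefficient of $t^{-\nu}$ in $v_j$, so that $\sum c_j=0$. If $\nu\ge2$, then $c_{j+1}=\pm c_j$. If $\nu=1$, then $c_{j+1}=-c_j$ or $c_{j+1}=c_j-1$.

There is some $j$ with $c_{j+1}=-c_j\ne0$. Otherwise every difference $c_{j+1}-c_j$ would be $0$ or $-1$, hence $0$ by periodicity, and all $c_j$ would vanish.

For this $j$, put $f=v_j+v_{j+1}$. Then $f'-(v_{j+1}-v_j)f\in\mathcal O$, and $v_{j+1}-v_j$ has a pole of order exactly $\nu$. This forces $f\in t\mathcal O$:

- If $\nu=1$, then $f\in\mathcal O$, so $(v_{j+1}-v_j)f\in\mathcal O$.
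- If $\nu\ge2$ and $f\ne0$, then $f'-(v_{j+1}-v_j)f$ has order $\operatorname{ord}f-\nu$, so $\operatorname{ord}f\ge\nu$.

Moreover,
$$(v_{j+1}'+v_{j+1}^2)-(-v_j'+v_j^2)\equiv2f'\equiv0\pmod{\mathcal O}.$$
So deleting $v_j$ and $v_{j+1}$ leaves a weak chain, possibly empty. The deletion preserves the parity of the length and the value of the sum at $t=0$.

Start from our solution and delete pairs until no pole remains. The result is not empty, because $N$ is odd or $\sigma(0)\ne0$. ∎

Let $U'$ be a smooth irreducible separated variety with a vector field. An *extension* of $U'$ is a smooth irreducible separated variety containing $U'$ as an open subset, such that the vector field extends regularly and every integral curve lies in $U'$ for small $t\ne0$.

**Lemma 4.2.** *Let $X_1,X_2$ be extensions of $U'$. Let $\Gamma\subset X_1\times X_2$ be the set of pairs whose integral curves agree in $U'$ for small $t\ne0$. Then $\Gamma$ is Zariski closed, and it is the graph of an isomorphism between Zariski open subsets.*

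*Proof.* Let $\overline\Delta$ be the closure of the diagonal $\Delta$ of $U'$; its Zariski and classical closures coincide. Clearly $\Gamma\subset\overline\Delta$.

The product vector field is tangent to $\Delta$, so its local flow preserves $\overline\Delta$. For small $t\neq0$, this flow moves any given point of $\overline\Delta$ into $\overline\Delta\cap(U'\times U')=\Delta$. Hence $\Gamma=\overline\Delta$.

The same flow identifies a neighbourhood of that point in $\Gamma$ with an open piece of $\Delta$. So $\Gamma$ is smooth and both projections are étale. They are injective by uniqueness of limits. An injective étale morphism of complex varieties is an open immersion. ∎

*Proof of Theorem A.* Put $\mathbb E^{(j)}=\{u_j\in\mathbb C[[t]]\}$. By Lemma 4.1 these $N$ sets cover $\mathbb E$. Proposition 3.1 and rotation of the indices identify each of them with $\mathcal Z$. This proves (1).

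Each $\mathbb E^{(j)}$ is an extension of $U$, because poles are isolated. By Lemma 4.2, their overlaps in $\mathbb E$ are Zariski open, and the transition maps are isomorphisms with closed graphs. So they make $\mathbb E$ a smooth, irreducible, separated variety carrying $\xi$. It is covered by the open sets where some $v_j$ has no pole, and these are the rotations of $\{m_1=0\}\subset\mathcal Z$. Lemma 2.2 now gives (2).

For (3), take a solution and put $I=\{j:\operatorname{Res}v_j<0\}$. Rotate the indices so that $v_0$ has no pole. By Proposition 3.1, $I$ is the set of up steps. There are as many down steps as up steps, and at least one flat step, so $|I|\le n$. The sequence $m$ is periodic and satisfies (1.2), so it is $m^I$. This gives the stated residues.

Conversely, if $|I|\le n$, then $m^I$ has $N-2|I|>0$ flat steps. After a rotation, $\mathbb E_I$ is one of the loci in Lemma 2.2. This proves (3).

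For (4), rotation of the indices is an automorphism by construction. The reflection $s_i$ acts by
$$
v_i\mapsto v_i-\frac{\alpha_i}{f_i},\qquad v_{i+1}\mapsto v_{i+1}+\frac{\alpha_i}{f_i},\qquad\alpha_i\mapsto-\alpha_i,\qquad\alpha_{i\pm1}\mapsto\alpha_{i\pm1}+\alpha_i,
$$
and fixes the other variables. If $\alpha_i=0$, it is the identity on $\mathbb E(\alpha)$.

If $\alpha_i\ne0$, then (1.1) shows that $f_i\not\equiv0$. So $s_i$ is an involution of the set $\mathbb E\cap\{\alpha_i\ne0\}$. This variety is an extension of $U'=U\cap\{\alpha_if_i\ne0\}$ in two ways: by inclusion, and through $s_i$. Lemma 4.2 shows that the involution is biregular. It preserves $\sigma$ and commutes with translation. ∎

## 5. Proof of Theorem C

Rescaling makes any solution of (1.3) a small perturbation of a rational solution of the autonomous equation. We show that a perturbation of size $\varepsilon$ can be continued for a distance of order $1/\varepsilon$. This is more than the rescaling costs.

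Write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and put $D_r=D(0,r)$.

### The phase space

Put $\mu=2n+1$. As in §3, identify $B$ and $\partial\circ B$ with
$$P=\sum_{i=0}^{\mu}p_ik^{\mu-i},\qquad Q=\sum_{i=0}^{\mu+1}q_ik^{\mu+1-i},$$
where now $p_0=b$. Equation (1.3) becomes
$$
\nabla P=Q,\qquad\nabla Q=(\lambda+u+\delta)P+a(\lambda). \tag{5.1}
$$
The top coefficients give $q_0=p_0$ and
$$
\begin{aligned}
p_0'&=q_1-p_1,& q_0'&=p_1-q_1+a_{n+1},\\
p_1'&=q_2-p_2-up_0,& q_1'&=p_2-q_2+(u+\delta)p_0 .
\end{aligned}
$$
Hence
$$
q_0=p_0,\qquad q_1-p_1=\frac{a_{n+1}}2,\qquad u=\frac{q_2-p_2}{p_0}-\frac\delta2. \tag{5.2}
$$
In particular $b'=a_{n+1}/2$.

The tuples $x=(\delta,a,P,Q)$ satisfying the first two relations of (5.2) form a vector space. Let $\mathcal P_n$ be its open subset $p_0\ne0$. With $u$ given by (5.2), the equations (5.1) define a holomorphic vector field on $\mathcal P_n$. Its integral curves are exactly the holomorphic solutions of (1.3) with $b\neq0$. Write $\phi(t,x)$ for its flow.

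Form the matrix $M$ from $P,Q$ as before, and put
$$
\varepsilon(x)=|\delta|+\sum_i|a_i|,\qquad h(x)=\big(\delta,\ a,\ p_0-1,\ \operatorname{tr}M,\ \det M+\lambda^\mu\big).
$$
Thus $h$ is a polynomial map between finite-dimensional vector spaces, on which we fix norms. When $\varepsilon(x)=0$, equation (5.1) reads
$$M'=\left[\begin{pmatrix}0&1\\ \lambda+u&0\end{pmatrix},M\right],$$
so $h$ is constant along the solution.

Let $K=h^{-1}(0)$. It contains the equilibrium $o=(0,0,k^\mu,k^{\mu+1})$.

### Solutions in $K$ and near $K$

**Lemma 5.1.** *There is a constant $\beta$ such that the following hold for every $x\in K$.*

1. *The operator $L$ is the operator $L_0$ of a meromorphic solution of (1.1) with period $\mu$ and $\alpha=0$, for which $L_j=\partial^2$ for some $0\le j<\mu$.*
2. *The function $\phi(t,x)$ is rational in $t$, and every disc of radius $1/2$ contains a point where $\|\phi(t,x)\|<\beta$.*

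*Proof.* The polynomials $P,Q$ have the form (2.2), so they generate a submodule $W_\mu\subset\mathbb C[k]$ of codimension $\mu$. Since $\det M=-\lambda^\mu$, multiplication by $\lambda$ is nilpotent on the quotient. Triangularizing it gives a point of $Z_\mu$ with all $e_j=0$.

By (3.3), the integral curve of $\xi$ through this point projects to $\phi(t,x)$. Let $v$ be the corresponding solution of (1.1). By Lemma 2.1 and (2.3),
$$
M=J(v_{\mu-1})\cdots J(v_0),\qquad J(v)=\begin{pmatrix}v&1\\ \lambda+v^2&v\end{pmatrix}.
$$
At $\lambda=0$ we have $J(v)=\binom1v(v\ \ 1)$. So the trace of such a product at $\lambda=0$ is the cyclic product $\prod_i(v_i+v_{i+1})$.

Since $\operatorname{tr}M=0$, two cyclic neighbours have sum identically zero. As $J(-v)J(v)=\lambda\cdot\mathrm{Id}$, deleting them leaves a shorter product of trace zero. Repeating this, we reach a single factor $J(v_j)$ of trace zero. So $v_j=0$ and $L_j=\partial^2$, proving (1).

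For $r\le\mu$, the operator $(\partial+v_{j+r-1})\cdots(\partial+v_j)$ is a right factor of $L_j^r=\partial^{2r}$, by (3.1). Its kernel consists of polynomials of degree $<2r$, so its Wronskian is a polynomial of degree at most $2\mu^2$. Therefore each $v_i$ is a sum of at most $4\mu^2$ terms $\pm1/(t-z)$.

Every disc of radius $1/2$ contains a point whose distance from all these poles is bounded below in terms of $\mu$ alone. At that point the $v_i$, and hence the coefficients of $M$, are bounded in terms of $\mu$. ∎

**Lemma 5.2.** *Each $x_*\in K$ has a connected neighbourhood $V$ with the following property. There is a holomorphic function $\tau$ on $D_6\times V$, with $\tau(\cdot,x)\not\equiv0$ for all $x\in V$, such that $u$ and the components of $\phi$ extend to elements of the ring*
$$\mathcal R=\mathcal O(D_6\times V)[1/\tau].$$

*Proof.* Take $v$ and $j$ from Lemma 5.1 for $x_*$. Choose a small $t_*$ at which all the $v_i$ are holomorphic. For $(t,x)$ near $(t_*,x_*)$, put $\hat u_0=u(t,x)$ and solve successively
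$$
w_i^2-w_i'=\hat u_i,\qquad w_i(t_*,x)=v_i(t_*),\qquad \hat u_{i+1}=w_i^2+w_i'\qquad(0\le i<j).
$$
These functions are holomorphic near $(t_*,x_*)$, and $w_i=v_i$ when $x=x_*$. Put
$$
\hat L=\partial^2-\hat u_j,\qquad G=(\partial+w_{j-1})\cdots(\partial+w_0),\qquad G^\dagger=(\partial-w_0)\cdots(\partial-w_{j-1}).
$$
Then $GL=\hat LG$, $LG^\dagger=G^\dagger\hat L$ and $GG^\dagger=\hat L^j$. Consequently $\hat B=GBG^\dagger$ satisfies
$$[\hat L,\hat B]=\delta\hat B+a(\hat L)\hat L^j .$$
This is (1.3) with $n+j$ in place of $n$. The value of this solution at $t_*$ is a point of $\mathcal P_{n+j}$ depending holomorphically on $x$.

At $x=x_*$ we have $\hat L=\partial^2$ and $[\partial^2,\hat B]=0$, so $\hat B$ has constant coefficients. That point of $\mathcal P_{n+j}$ is therefore an equilibrium. By holomorphic dependence on initial values, $\hat L$ and $\hat B$ extend holomorphically to $D_6\times V$ for a small ball $V$ around $x_*$.

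It remains to undo the transformation. Take the basis of $\ker G^\dagger$ whose Wronskian matrix at $t_*$ is the identity. Its members solve the linear equation $\hat L^jy=0$, so they extend holomorphically to $D_6\times V$. Let $\tau$ be their Wronskian, with $\tau=1$ if $j=0$.

By Cramer's rule, $G^\dagger$ has coefficients in $\mathcal R$. So does $G$, which is its formal adjoint up to sign. Finally, $L$ and $B$ are recovered from
$$LG^\dagger=G^\dagger\hat L,\qquad GBG^\dagger=\hat B$$
by division by monic operators. Their coefficients, and hence those of $P$ and $Q$, lie in $\mathcal R$. ∎

**Lemma 5.3.** *There are $\gamma,C>0$ such that the following hold whenever $\|x\|\le\beta$ and $\|h(x)\|\le\gamma$.*

1. *The solution $\phi(\cdot,x)$ is meromorphic on $D_4$. There $u$ has at most $C$ poles, counted with multiplicity, and the area integral of $\log^+|u|$ is at most $C$.*
2. *For each $|\zeta|\le2$ there is a regular point $z\in D(\zeta,1)$ with*
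$$\|\phi(z,x)\|\le\beta,\qquad\|h(\phi(z,x))-h(x)\|\le C\varepsilon(x).$$

*Proof.* As $\gamma\to0$, the compact sets $\{\|x\|\le\beta,\ \|h(x)\|\le\gamma\}$ decrease to a compact subset of $K$. So it suffices to prove both statements for $x$ near a given $x_*\in K$. Take $\tau$ from Lemma 5.2.

(1) Choose a circle about $0$, of radius between $4$ and $5$, on which $\tau(\cdot,x_*)$ has no zero. Let $x$ be near $x_*$. By Rouché's theorem and the minimum principle, $\tau(\cdot,x)$ factors inside the circle as a monic polynomial of fixed degree, with roots inside the circle, times a function uniformly bounded away from zero. A fixed power of $\tau$ times $u$ is holomorphic and uniformly bounded there. Both bounds follow.

(2) By Lemma 5.1 there is a finite set of points $z\in D_3$, meeting every disc $D(\zeta,1)$ with $|\zeta|\le2$, at which $\|\phi(z,x_*)\|<\beta$. We may choose them so that $\tau(z,x_*)\ne0$. The inequality then persists for $x$ near $x_*$.

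For each such $z$, the function $x\mapsto h(\phi(z,x))-h(x)$ is holomorphic near $x_*$. It vanishes on the linear subspace $\delta=0$, $a=0$. So it is $O(\varepsilon(x))$. ∎

### Continuation over long distances

Put $c=\gamma/(2C)$.

**Proposition 5.4.** *Suppose that $\|x\|\le\beta$ and $\|h(x)\|\le\gamma/2$. Then $\phi(\cdot,x)$ is meromorphic on*
$$\Omega=\{t:\varepsilon(x)|t|<c\}.$$
*The bounds of Lemma 5.3(1) hold on $\Omega\cap D(t,1)$ for each $t\in\Omega$.*

*Proof.* The number $\varepsilon=\varepsilon(x)$ is constant along the solution. Fix $\omega$ with $|\omega|=1$. For the integers $i\ge0$ with $i\varepsilon\le c$, we construct points $t_i$ and values $x_i$ of the continued solution at $t_i$ such that
$$
|t_i-i\omega|<1,\qquad\|x_i\|\le\beta,\qquad\|h(x_i)\|\le\gamma/2+iC\varepsilon\le\gamma .
$$
Start with $t_0=0$ and $x_0=x$. Given $t_i$ and $x_i$, apply Lemma 5.3(2) to $x_i$ with $\zeta=(i+1)\omega-t_i$. Put $t_{i+1}=t_i+z$ and $x_{i+1}=\phi(z,x_i)$.

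The function $\phi(t-t_i,x_i)$ is meromorphic on $D(t_i,4)$, which contains $D(i\omega,3)$. Consecutive functions agree near $t_{i+1}$, hence on the overlap of their discs. This continues the solution along the radius of $\Omega$ in the direction $\omega$.

A germ that continues meromorphically along every radius of $\Omega$ is meromorphic on $\Omega$. The resulting function agrees with $\phi(t-t_i,x_i)$ on the convex set $\Omega\cap D(t_i,4)$. Each disc $D(t,1)$ with $t\in\Omega$ lies in some $D(t_i,4)$, for a suitable $\omega$. This gives the bounds. ∎

### Rescaling

*Proof of Theorem C.* Dividing $B$ and $a$ by $b(0)$, we may assume that the initial point $x$ has $p_0=1$. For $0<s<1$, define $x_s$ by
$$
\delta\mapsto s^2\delta,\qquad a_i\mapsto s^{2n+3-2i}a_i,\qquad p_i\mapsto s^ip_i,\qquad q_i\mapsto s^iq_i .
$$
By homogeneity of (5.1), $\phi(t,x_s)=\phi(st,x)_s$. The potential of this solution is $s^2u(st)$.

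As $s\to0$ we have $x_s\to o$. Also $h(o)=0$, and $\|o\|<\beta$ by Lemma 5.1. So Proposition 5.4 applies to $x_s$ for all small $s$, and $\phi(\cdot,x)$ is meromorphic on
$$|t|<cs/\varepsilon(x_s).$$
Moreover $\varepsilon(x_s)/s\to|a_{n+1}|$ as $s\to0$.

Suppose that $a_{n+1}\ne0$. Then the solution is meromorphic for $|t|<c/|a_{n+1}|$. This radius is $c/2$ times the distance to the zero of $b=1+a_{n+1}t/2$. The constant $c$ depends only on $n$, and the argument applies at every regular point of any continuation. Regular points are dense, and a compact path avoiding the zero of $b$ stays a positive distance from it. So the solution continues along the whole path.

Suppose that $a_{n+1}=0$. Then the radius tends to infinity, and $u$ is meromorphic on $\mathbb C$. We have $\varepsilon(x_s)=O(s^\kappa)$. For large $r$, take
$$s=c_1r^{-1/(\kappa-1)},$$
with the constant $c_1>0$ so small that $r\,\varepsilon(x_s)/s<c$.

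Cover the disc $|t|\le r/s$ by $O(r^2/s^2)$ unit discs centred in it, and apply Proposition 5.4 to $x_s$. The number of poles of $u$ in $|t|\le r$ is then
$$O(r^2/s^2)=O\big(r^{2\kappa/(\kappa-1)}\big).$$
The same covering gives
$$
\iint_{D_r}\log^+|u|\ \le\ s^2\iint_{D_{r/s}}\Big(\log^+|s^2u(st)|+2\log\frac1s\Big)=O(r^2\log r).
$$
So for some $r'\in[r/2,r]$, the mean of $\log^+|u|$ over the circle $|t|=r'$ is $O(\log r)$. Together with the count of poles, this gives
$$T(r/2,u)\le T(r',u)=O\big(r^{2\kappa/(\kappa-1)}\big).\qquad∎$$

## 6. Proofs of Theorem B and Corollary D

*Proof of Theorem B.* Take a germ in $\mathbb E$ and move to a nearby regular point. By (3.2), $[L_0,G_N]=\delta G_N$.

- If $N=2n+1$, apply Theorem C with $B=G_N$, $a=0$ and $\kappa=2$. Then $u_0$ is meromorphic on $\mathbb C$, and $T(r,u_0)=O(r^4)$.
- If $N=2n+2$, put $B=G_N-L_0^{n+1}$. This operator has order $2n+1$ and leading coefficient $\sigma$, and $[L_0,B]=\delta B+\delta L_0^{n+1}$. By Theorem C, $u_0$ continues meromorphically along every path on which $\sigma\ne0$.

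By rotation of the indices, the same holds for every $u_j$. From (3.1),
$$2v_j'=u_{j+1}-u_j,\qquad 2v_j^2=u_{j+1}+u_j+2e_j .$$
Either $v_j$ is constant or $v_j=(v_j^2)'/(2v_j')$, so $v_j$ continues as well. For odd $N$, the second identity gives $T(r,v_j)=O(r^4)$, and hence $T(r,f_j)=O(r^4)$.

By Theorem A(2), the map sending $t$ to the germ of the continued solution at $t$ is an integral curve of $\xi$ in $\mathbb E$. This proves the assertions about $\xi$. ∎

*Proof of Corollary D.* Up to constant rescalings, the member of order $2n$ of the first Painlevé hierarchy is the integrated form of $[L,B]=a_0$. Here $a_0\ne0$, and $B$ is the differential part of $L^{n+1/2}$. Theorem C with $\kappa=2n+3$ shows that every solution is meromorphic on $\mathbb C$ and satisfies
$$T(r,u)=O\big(r^{(2n+3)/(n+1)}\big).$$
By [Sh2], every meromorphic solution has order at least $(2n+3)/(n+1)$. ∎
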